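\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title[Modular commutator and generic universality]{Modular commutator and generic universality for interacting gapped states on the two-dimensional lattice}
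\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The modular commutator of a two-dimensional gapped state was conjectured to equal $\pi c/3$, where $c$ is the chiral central charge, but it can take spurious values even in the trivial phase. We prove that such values are exceptional for every invertible state of spins or fermions, and for every state in the phase of an entanglement bootstrap state. If a disc of radius $L$, cut into three sectors, is placed at random, its modular commutator converges in the mean to $\pi c/3$, with error $O(L^{-1/2+\eps})$. The number $c$ is an invariant of the phase, and equals half the Chern number for every interacting state in the phase of a free-fermion state. We also show that, for any fixed placement, a small local perturbation involving ancillas restores the universal value.
\end{abstract}

\maketitle
\tableofcontents

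\section{Introduction}

A gapped system in two dimensions may carry edge modes that propagate in one direction only. Their net number is measured by the \emph{chiral central charge} $c$, which governs the thermal Hall conductance at low temperature \cite{KF,Ki}. For free fermions one has $c=\nu/2$, where $\nu$ is the Chern number of the spectral projection in the Majorana basis \cite{Ki}. In general $c$ is expected to depend on the bulk ground state alone, and it is natural to look for a formula that extracts it from reduced density matrices.

Such a formula was proposed by Kim, Shi, Kato and Albert \cite{KSKA1,KSKA2}. Let $A,B,C$ be three sectors of a large disc, in counterclockwise order, and let $K_X=-\log\rho_X$ be the modular Hamiltonian of a region $X$. Their conjecture is that the \emph{modular commutator}
\begin{equation}\label{eq:J}
J:=\ii\Tr\big(\rho_{ABC}[K_{AB},K_{BC}]\big)
\end{equation}
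tends to $\pi c/3$ as the disc grows. They showed that $J$ is invariant under deformations of the sectors if the state satisfies the Markov condition of the entanglement bootstrap \cite{SKK}. For free fermions, the value $\pi\nu/6$ was derived by Fan, Zhang and Gu \cite{FZG}.

Two obstacles appear in the presence of interactions. First, the exact bootstrap axioms force $J=0$ when the local dimension is finite \cite{LLMS}, so they cannot hold in a chiral phase. Second, even the approximate Markov condition is not a property of the phase. It can be destroyed by a finite-depth circuit, as is familiar from the spurious topological entanglement entropy \cite{ZH,WDC}. Gass and Levin \cite{GL} used this mechanism to construct states in the trivial phase with $J\neq0$ for arbitrarily large regions. They asked whether such spurious values are always unstable under small perturbations, and whether the conjecture holds in some generic sense.

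The closest result is due to Yang \cite{Ya}, who proved that $J$ is asymptotically invariant under deformations when the Markov condition holds with exponentially small errors, and is constant along those quasi-local paths that preserve this condition. This hypothesis excludes the examples of \cite{GL}, and is not known to hold for a given interacting chiral state. Sopenko \cite{So} has defined a chiral central charge for bosonic invertible phases through the modular flow of boundary algebras, without establishing a relation to \eqref{eq:J}. There is also evidence that the failure of Markovianity is tied to special geometries. Concave partitions remove the spurious entanglement entropy of stabiliser codes \cite{HLW}, and approximate Haag duality implies Haag duality for all but countably many opening angles of a cone \cite{LLN}.

In this work we prove a generic form of the conjecture, with no Markov assumption on the state under consideration. We treat the class of \emph{regular} states, see Definition \ref{def:regular}. It is a union of phases, two states being in the same phase if they are related by a locally generated automorphism. It contains all invertible states, in particular all interacting states in the phase of a Chern insulator or of a $p+\ii p$ superconductor. It also contains the phases of states that satisfy the bootstrap axioms.

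We denote by $\cP(x,\theta,L)$ the tripartition of the disc with centre $x\in\R^2$ and radius $L$ by the rays at angles $\theta$, $\theta+2\pi/3$, $\theta+4\pi/3$, and by $J_\omega(\cP)$ the corresponding modular commutator in the state $\omega$. The norms $\norm{\cdot}_n$ on interactions are defined in \eqref{eq:norm}. Our results are collected in the following theorem.

\begin{theorem}\label{thm:main}
To every regular state $\omega$ one can associate a real number $c(\omega)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $\eps>0$ there is a constant $C_\eps$ such that, for all $x_0\in\R^2$ and $L\geq1$,
\[
\frac{1}{2\pi^2L^2}\int_{|x-x_0|\leq L}\dd x\int_0^{2\pi}\dd\theta\,
\Big|J_\omega\big(\cP(x,\theta,L)\big)-\frac{\pi}{3}c(\omega)\Big|\leq C_\eps L^{-1/2+\eps}.
\]
\item The number $c(\omega)$ depends only on the phase of $\omega$, and is additive under stacking of invertible states. If the phase contains a pure quasi-free state with exponentially decaying covariance and Chern number $\nu$, then $c(\omega)=\nu/2$.
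\item For every $n\in\mathbb N$ and $\eps>0$ there is $\sigma>0$ such that the following holds for all large $L$ and \emph{every} $\cP=\cP(x,\theta,L)$. After adding a bounded number of ancillas per site, in a pure product state, there is an interaction with $\norm{\Phi}_n=O(L^{-\sigma})$ whose unit-time evolution takes $\omega$ to a state $\omega^\Phi$ with
\[
J_{\omega^\Phi}(\cP)=\frac{\pi}{3}c(\omega)+O(L^{-1/2+\eps}).
\]
\end{enumerate}
\end{theorem}

Thus the placements at which $J$ differs from $\pi c/3$ by more than a fixed amount form a fraction $O(L^{-1/2+\eps})$ of all placements. In view of \cite{GL}, some exceptional placements have to be allowed. Part (iii) answers the instability question of \cite{GL} for regular states and the standard geometry, provided that ancillas are permitted. As in \cite{GL}, the perturbation is adapted to the tripartition. We are not aware of an earlier proof of the formula $J=\pi c/3$, in any form, that applies throughout an interacting chiral phase.

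Parts (i) and (iii) are proved in Sections \ref{sec:conv} and \ref{sec:instab}, and part (ii) in Propositions \ref{prop:phase} and \ref{prop:free}. The starting point is an entropy inequality for \emph{overlapping} regions which, unlike the Markov condition, holds for all regular states. It implies that a randomly roughened boundary is Markovian up to superpolynomially small errors, so that the modular commutator of rough tripartitions is a topological invariant. For a straight boundary with random direction the same inequality gives much less: the Markov defect is only of order $L^{-1+\eps}$. This cannot compensate for the growth of the modular Hamiltonians, which enters the estimates of \cite{Ya}. We overcome the difficulty by an exact cancellation. The part of a modular Hamiltonian that is extensive along the edges drops out of the relevant commutator, and only a contribution of the corners remains.

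Let us finally say what is not proved here. For phases that contain no quasi-free state, we do not identify $c(\omega)$ with the central charge of an edge theory or with the index of \cite{So}, and we do not prove its quantisation. We do not know whether every gapped ground state is regular, nor whether the exponent $1/2$ is optimal.

\medskip
\textbf{Structure of the paper.} Section \ref{sec:regular} introduces regular states and proves the overlap inequality. Section \ref{sec:rough} deals with rough tripartitions. In Section \ref{sec:straight} we pass to straight ones, construct $c(\omega)$ and prove the instability of spurious values. The value for quasi-free states is determined in Section \ref{sec:free}. Appendix \ref{app} contains the proof of a finite-dimensional lemma.

\section{Regular states}\label{sec:regular}

In this section we fix the notation, define the class of states, and derive the only property of this class that is used later.

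\subsection{Entropies}

Each site of $\Z^2$ carries a Hilbert space of dimension at most $d$, describing spins and possibly finitely many fermionic modes. In the presence of fermions, states and interactions are even and tensor products are graded. When a subset of $\R^2$ is used as a region, it stands for its lattice points, whose number is $|X|$. Unions are often written by juxtaposition. We denote by $X^{+r}$ the closed $r$-neighbourhood of $X$ in $\R^2$, and by $\D(x,\rho)$ a closed disc. A function is \emph{rapidly decaying} if it decays faster than any power; the letter $f$ denotes such functions.

For a finite region $X$, let $\rho_X$ be the density matrix of the state, $S(X)$ its entropy, and $K_X=-\log\rho_X$, set to zero on the kernel of $\rho_X$. For disjoint regions we write
\[
S(Z|M)=S(ZM)-S(M),\qquad I(Z:O|M)=S(Z|M)-S(Z|MO).
\]
We recall the standard consequences of strong subadditivity \cite{LR}, which hold for even fermionic states as well \cite{AM}. One has $|S(Z|M)|\leq|Z|\log d$, and
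\begin{gather}
0\leq I(Z:O|M)\leq2|O|\log d,\label{eq:ssa}\\
I(ZZ_1:O|M)\geq\max\{I(Z:O|M),\,I(Z:O|MZ_1)\}.\label{eq:mono}
\end{gather}
If $O$ is the complement of $ZMM'$ in a purification, then
\begin{equation}\label{eq:Delta}
\Delta(Z;M,M'):=S(Z|M)+S(Z|M')=I(Z:O|M)=I(Z:O|M')\geq0.
\end{equation}
By \eqref{eq:mono}, $\Delta$ does not increase when a part of $Z$ is moved to $M$ or to $M'$.

\subsection{Phases}

An \emph{interaction} is a family of self-adjoint operators $\Phi_t(X)$, supported in finite sets $X$ and piecewise continuous in $t\in[0,t_0]$, such that
\begin{equation}\label{eq:norm}
\norm{\Phi}_n:=\sup_{t,x}\sum_{X\ni x}(1+\diam X)^n\norm{\Phi_t(X)}<\infty\qquad\text{for all }n.
\end{equation}
Its Heisenberg evolution at time $t_0$ is called a \emph{locally generated automorphism} (LGA). These automorphisms form a group, and $\omega$ and $\omega\circ\alpha$ are said to be in the same \emph{phase}. This is the relation produced by gapped paths of local Hamiltonians \cite{BMNS}.

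Let $\alpha_\Gamma$ be generated by the terms with $X\subset\Gamma$. For finite $\Gamma$ we write $\alpha_\Gamma(Q)=U_\Gamma^*QU_\Gamma$. We use the Lieb--Robinson bound in the following form \cite{NSY1,NSY2}. If $Q$ is even and supported in $X$, and $\Gamma\subset\Gamma'$ contains all sites of $\Gamma'$ within distance $r$ of $X\cap\Gamma'$, then
\begin{equation}\label{eq:LR}
\norm{\alpha_{\Gamma'}(Q)-\alpha_\Gamma(Q)}\leq|X|f(r)\norm{Q}.
\end{equation}
Here the sites outside $\Gamma'$ are mere spectators, and $f$ depends only on $t_0$ and on bounds for the norms \eqref{eq:norm}. The same estimate holds at intermediate times and for the inverse evolution.

By a \emph{marked convex set} $(G,\gamma,\gamma')$ we mean a compact convex set $G\subset\R^2$ with non-empty interior, together with two closed arcs such that $\gamma\cup\gamma'=\partial G$. One of the arcs may be empty.

\begin{definition}\label{def:regular}
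A state $\omega_0$ is \emph{Markovian} if there exist $p\geq0$ and a rapidly decaying $f$ such that, for every marked convex set and every $r\geq1$, there are disjoint regions $M\subset\gamma^{+r}\sm G$ and $M'\subset\gamma'^{+r}\sm G$ with
\[
\Delta(G;M,M')\leq(1+\diam G)^pf(r).
\]
A state $\omega$ is \emph{regular} if $\omega\otimes\omega'=\omega_0\circ\alpha$ for some state $\omega'$, some Markovian $\omega_0$ and some LGA $\alpha$. It is \emph{invertible} if $\omega_0$ can be taken to be a pure product state.
\end{definition}

\begin{remark}
Pure product states are Markovian, with $M=M'=\emptyset$, so invertible states are regular. The two cases $\gamma'=\emptyset$ and $\gamma'\neq\emptyset$ are approximate versions of the axioms A0 and A1 of \cite{SKK}. Since the exact axioms extend to large discs \cite{SKK}, states that satisfy them, such as string-net states, are Markovian too. A regular state need not be Markovian.
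\end{remark}

\subsection{The overlap inequality}

The point of the next result is that $X$ and $Y$ are arbitrary inside $G$, at the price of overlapping near the endpoints of the arcs. Cutting a circuit along the boundary of a region is a familiar device, see \cite{KLLRS}, and other weakenings of the bootstrap axioms that are stable under circuits are used in \cite{ZKBV}.

\begin{proposition}\label{prop:overlap}
Let $\omega$ be regular. There exist $p$ and $f$ such that the following holds for every marked convex set and every $r\geq1$. If $Z\subset G$, and $X,Y$ are finite regions disjoint from $Z$ with
\[
G\subset ZXY,\qquad \gamma^{+r}\sm G\subset X,\qquad\gamma'^{+r}\sm G\subset Y,
\]
then
\begin{equation}\label{eq:overlap}
S(Z|X)+S(Z|Y)\leq(1+\diam G)^pf(r).
\end{equation}
The data $p,f$ depend only on $\omega_0$, on the local dimensions, and on the function in \eqref{eq:LR} and the bounds for \eqref{eq:norm} associated with $\alpha$.
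\end{proposition}

\begin{proof}
We prove \eqref{eq:overlap} for $\widetilde\omega=\omega_0\circ\alpha$, allowing $Z$ to occupy only the first of the two layers of $\omega\otimes\omega'$. The second layer can then be added to $X$ and $Y$ without changing the conditional entropies, which gives the claim for $\omega$. We may assume that $s:=r/5\geq1$. The symbol $\approx$ denotes an error bounded as in \eqref{eq:overlap}.

Choose a partition $G=ZX_0Y_0$ with $X_0\subset X$ and $Y_0\subset Y$. Let $G_1=G^{+2s}$, marked by the preimages of $\gamma,\gamma'$ under the nearest-point projection onto $G$. Since $\omega_0$ is Markovian, there are disjoint $M\subset\gamma^{+3s}\sm G_1$ and $M'\subset\gamma'^{+3s}\sm G_1$ with $\Delta(G_1;M,M')\approx0$. This quantity has the same value in the state $\omega_1=\omega_0\circ\alpha_{G_1}$. Split $G_1\sm G$ into $E\subset\gamma^{+2s}$ and $E'\subset\gamma'^{+2s}$. By the monotonicity of $\Delta$,
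\begin{equation}\label{eq:omega1}
S(Z|X_0EM)_{\omega_1}+S(Z|Y_0E'M')_{\omega_1}\approx0.
\end{equation}

Let $\Lambda=G^{+2r}$. We use the decomposition of \cite{HHKL},
\begin{equation}\label{eq:HHKL}
U_\Lambda\approx WU_{G_1},\qquad W:=U_{\Lambda\sm G}\,U_{G_1\sm G}^*.
\end{equation}
To verify it for our interactions, note that $U_{\Lambda\sm G}^*U_\Lambda$ is generated by the terms in $\Lambda$ that meet $G$, evolved with $\alpha_{\Lambda\sm G}$. Likewise, $U_{G_1\sm G}^*U_{G_1}$ is generated by the terms in $G_1$ that meet $G$, evolved with $\alpha_{G_1\sm G}$. The terms of diameter larger than $s$ have total norm $\approx0$. The others occur in both generators, and their evolutions agree up to a small error by \eqref{eq:LR}. Duhamel's formula gives \eqref{eq:HHKL}.

Now set $V=U_{\gamma^{+5s}\sm G}\,U^*_{(G_1\sm G)\cap\gamma^{+4s}}$, a unitary supported in $X$. If $Q$ is even, has norm one and is supported in $GEM$, two applications of \eqref{eq:LR} give $WQW^*\approx VQV^*$. Hence
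\[
\omega_1(Q)\approx\omega_0(U_\Lambda^*WQW^*U_\Lambda)\approx\omega_0(U_\Lambda^*VQV^*U_\Lambda)\approx\widetilde\omega(VQV^*).
\]
Conjugation by $V$ does not change $S(Z|X)$. By \eqref{eq:ssa} and Fannes' inequality, $S(Z|X)_{\widetilde\omega}$ is therefore at most $S(Z|X_0EM)_{\omega_1}$, up to an admissible error. The same holds for $Y$, and \eqref{eq:omega1} concludes the proof.
\end{proof}

Taking $Z=G$, $\gamma'=\emptyset$ and $Y=\emptyset$, we obtain in particular
\begin{equation}\label{eq:A0}
I\big(G:(G^{+r})^c\big)\leq(1+\diam G)^pf(r),
\end{equation}
where the complement is taken in a purification.

\section{Rough tripartitions}\label{sec:rough}

\subsection{Modular vectors}

Fix a finite region $\Lambda$ containing all bounded sets under consideration, and a unit vector $\psi$ on $\Lambda\cup\{\infty\}$ that purifies $\rho_\Lambda$. For fermions we take $\psi$ of definite parity. Complements refer to $\Lambda\cup\{\infty\}$. We set
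\[
k_X:=K_X\psi,\qquad\{u,v\}:=-2\im\langle u,v\rangle,
\]
so that $J=\{k_{AB},k_{BC}\}$. Two elementary facts will be used constantly:
\begin{equation}\label{eq:basic}
k_{X^c}=k_X,\qquad\{k_X,k_Y\}=0\quad\text{if $X,Y$ are disjoint or nested.}
\end{equation}
The first follows from the Schmidt decomposition; for fermions, one notes that the commutant of the algebra of $X$ has the same even part as the algebra of $X^c$. The second holds because $K_X$ and $K_Y$ commute for disjoint regions, while $K_Y$ commutes with $\rho_Y$ when $X\subset Y$.

For disjoint $Z,M,O$ define
\[
e(Z:O|M):=k_{ZM}+k_{MO}-k_M-k_{ZMO},
\]
so that $\langle\psi,e(Z:O|M)\rangle=I(Z:O|M)$. We omit $M$ when it is empty.

\begin{lemma}\label{lem:fd}
Let $d_Z$ be the dimension of the Hilbert space of $Z$.
\begin{enumerate}[label=(\roman*)]
\item $\norm{k_{ZM}-k_M}\leq\log d_Z+2$.
\item $\norm{e(Z:O|M)}\leq\big(2I(Z:O|M)\log T\big)^{1/2}+4(d_Z/T)^{1/2}$ for all $T\geq1$.
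\item $\norm{k_Z(\psi)-k_Z(\psi')}\leq(\tau+2)\norm{\psi-\psi'}+2d_Z^{1/2}\ee^{-\tau/2}$ for all $\tau\geq0$ and unit vectors $\psi,\psi'$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{app}. Part (i) is a form of the known bound on the variance of the conditional entropy \cite{DF}. Estimates of the type (ii) and (iii) appear in \cite{Ya}; it is essential for us that (ii) does not involve the dimensions of $M$ and $O$. With $T=d_Z\ee^{2r}$, the lemma yields
\begin{equation}\label{eq:use}
\norm{k_X-k_{X'}}\lesssim|X\triangle X'|,\qquad
\norm{e(Z:O|M)}\lesssim\big((|Z|+r)\,I(Z:O|M)\big)^{1/2}+\ee^{-r}.
\end{equation}

\subsection{Recolouring}

A \emph{colouring} is a partition of $\Lambda\cup\{\infty\}$ into four sets $A,B,C,D$, called colours, with $\infty\in D$. Its modular commutator is given by \eqref{eq:J}. For $Z\subset N\subset\Lambda$ and any region $X$, we introduce the \emph{Markov defect}
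\[
\delta_X(Z,N):=\Delta\big(Z;\,X\cap N\sm Z,\;X^c\cap N\sm Z\big).
\]
The next lemma puts the deformation argument of \cite{KSKA2} in a form that treats edges and vertices together.

\begin{lemma}\label{lem:move}
Let $Z\subset N\subset\Lambda$, and suppose that a colour $F$ does not occur in $N$. Choose $X\in\{AB,CD\}$ and $Y\in\{BC,AD\}$ with $X\cap Y=F$, and set
\[
e_X:=e\big(X\cap Z:X\sm N\,\big|\,X\cap N\sm Z\big),
\]
and similarly for $e_Y$. Then
\begin{equation}\label{eq:move}
J=\{k_{X\sm Z},k_{Y\sm Z}\}-\{e_X,k_Y\}-\{k_{X\sm Z},e_Y\},
\end{equation}
where the first term does not depend on the colours in $Z$. Moreover,
\begin{equation}\label{eq:eX}
\norm{e_X}\lesssim\big((|Z|+r)\,\delta_X(Z,N)\big)^{1/2}+\ee^{-r},
\end{equation}
and $\{e_X,k_W\}=0$ whenever $W\subset F$ or $W\cap X=\emptyset$. The same holds with $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $J=\{k_X,k_Y\}$. By definition,
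\[
k_X=k_{X\sm Z}+k_{X\cap N}-k_{X\cap N\sm Z}-e_X.
\]
Since $X\cap N$ is disjoint from $Y$, we get $J=\{k_{X\sm Z},k_Y\}-\{e_X,k_Y\}$. Expanding $k_Y$ in the same way in the first bracket gives \eqref{eq:move}. By \eqref{eq:mono} and \eqref{eq:Delta}, the conditional mutual information associated with $e_X$ is at most $\delta_X(Z,N)$, which gives \eqref{eq:eX}. Finally, a set $W\subset F$ is contained in $X$ and in $X\sm Z$, and is disjoint from $N$. So the last claim follows from \eqref{eq:basic}.
\end{proof}

\subsection{Random boundaries}

From now on $\omega$ is regular. We regard $\cP=\cP(x,\theta,L)$ as a colouring of $\R^2$, with $D$ the exterior of the disc and with any fixed convention for boundary points. Its boundary $\partial\cP$ is a graph with four vertices and six edges.

Fix an integer $k\geq0$ and a number $\eta>0$, sufficiently small depending on $k$. We take $L$ large and an integer $r$ with
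\begin{equation}\label{eq:r}
L^\eta\leq r\leq8L^\eta.
\end{equation}
A quantity is \emph{negligible} if it is $O(L^{-n})$ for every $n$. Here, and in the symbol $\lesssim$, constants depend only on $k,\eta,d$ and the data of Proposition \ref{prop:overlap}. In particular they do not depend on $x$ and $\theta$.

The squares $r(m+[0,1)^2)$, $m\in\Z^2$, are called \emph{blocks}. A block is \emph{undecided} if $\cP$ takes at least two colours within distance $3r$ of it. We consider random colourings in which different blocks are independent. Such a colouring is \emph{close to} $\cP$ if each block contains only colours that $\cP$ takes within distance $3r$ of it. It is \emph{rough} on a block if, for each colour that $\cP$ takes within distance $r$ of the block, the whole block has this colour with probability at least
\[
\lambda:=r^{-k}/4.
\]
The \emph{standard rough colouring} gives each block a single colour, chosen uniformly among those that $\cP$ takes within distance $2r$. We denote the expectation of its modular commutator by $j(\cP,r)$.

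Next we cover $\partial\cP$ by the interiors of finitely many discs $\D(p_i,\rho_i)$, $1\leq i\leq m$, which move and scale with $\cP$. We take a disc of radius $L/10$ around each vertex, and cover the rest of the edges by discs of radius about $L/100$ centred on that rest. Then:
\begin{enumerate}[label=(\alph*)]
\item each disc $\D(p_i,2\rho_i)$ misses a colour;
\item the circles around $p_i$ of radius at most $2\rho_i$ cross $\partial\cP$ in two or three points, at angles bounded away from zero;
\item after a small change of the radii, the points where the circles $\partial\D(p_i,\rho_i)$ cross $\partial\cP$ are distinct and are not vertices.
\end{enumerate}
Let $\widehat\D(p,\rho)$ be the union of the blocks that meet $\D(p,\rho)$. By (b), there is an absolute constant $m_0$ such that each layer $\widehat\D(p_i,\rho+4r)\sm\widehat\D(p_i,\rho)$ with $\rho_i\leq\rho\leq3\rho_i/2$ contains at most $m_0$ undecided blocks. We set
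\[
\ell:=4r\lceil r\lambda^{-m_0}\rceil,\qquad Z_i:=\widehat\D(p_i,\rho_i),\qquad N_i:=\widehat\D(p_i,\rho_i+\ell),
\]
and take $\eta$ so small that $\ell\leq L^{1/3}$. The sets $N_i\sm Z_i$ are called \emph{rings}.

\begin{proposition}\label{prop:rough}
Let $\chi,\chi'$ be independent random colourings close to $\cP$. If $\chi$ is rough on the rings and $\chi'$ is rough everywhere, then $\E|J(\chi)-J(\chi')|$ is negligible.
\end{proposition}

The proof rests on the fact that each rough layer reduces the Markov defect by a definite factor.

\begin{lemma}\label{lem:ring}
If a colouring is close to $\cP$ and rough on $N_i\sm Z_i$, and $X$ is a union of two of its colours, then $\E\,\delta_X(Z_i,N_i)$ is negligible.
\end{lemma}

\begin{proof}
Write $Z=Z_i$, $N^{(n)}=\widehat\D(p_i,\rho_i+4nr)$ and $\delta_n=\delta_X(Z,N^{(n)})$. Then $\delta_0\lesssim L^2$, and $\delta_{n+1}\leq\delta_n$ by \eqref{eq:ssa}. We condition on the colours in $N^{(n)}$.

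Consider two particular colourings $\pm$ of the layer $N^{(n+1)}\sm N^{(n)}$. In both, each undecided block receives a single colour that $\cP$ takes within distance $r$ of it. In the colouring $+$ we choose one of the two colours of $X$ whenever possible, and in the colouring $-$ one of the other two whenever possible. Each of these outcomes has probability at least $\pi_0:=\lambda^{m_0}$. Let $X^\pm$ and $Y^\pm$ be the resulting parts of $N^{(n+1)}\sm Z$ inside and outside $X$.

Let $G=\D(p_i,\rho_i+4nr+3r)$. The blocks within distance $r$ of $\partial G$ belong to the new layer. By (b), the part of $\partial G$ where $\cP$ takes the colours of $X$ is an arc, possibly empty. Let $\gamma$ be its closure, and $\gamma'$ the closure of the complementary arc. By construction,
\[
\gamma^{+r}\subset X^+,\qquad\gamma'^{+r}\subset Y^-,\qquad X^+\cup Y^-=N^{(n+1)}\sm Z.
\]
Proposition \ref{prop:overlap} gives $S(Z|X^+)+S(Z|Y^-)\leq\eps_L$, with $\eps_L$ negligible. On the other hand, $S(Z|X^-)+S(Z|Y^+)\leq\delta_n$ by \eqref{eq:ssa}. Adding the two inequalities, we find
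\[
\delta_{n+1}^++\delta_{n+1}^-\leq\delta_n+\eps_L.
\]
Hence, with conditional probability at least $\pi_0$, we have $\delta_{n+1}\leq(\delta_n+\eps_L)/2$. It follows that
\[
\E\delta_{n+1}\leq(1-\pi_0/2)\,\E\delta_n+\pi_0\eps_L/2.
\]
After $\lceil r/\pi_0\rceil$ layers the expectation is at most $\ee^{-r/2}\delta_0+\eps_L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rough}]
Let $\chi_i$ agree with $\chi'$ on $Z_1\cup\dots\cup Z_i$ and with $\chi$ elsewhere. Then $\chi_0=\chi$, and $\chi_m=\chi'$ because all undecided blocks are covered. The colourings $\chi_{i-1}$ and $\chi_i$ differ only in $Z_i$ and are rough on $N_i\sm Z_i$. By (a), they miss a common colour in $N_i$. Apply \eqref{eq:move} to both. The vectors $k_Y$ and $k_{X\sm Z_i}$ have norm $\lesssim L^2$ by \eqref{eq:basic} and \eqref{eq:use}. The expectations of $\norm{e_X}$ and $\norm{e_Y}$ are negligible by \eqref{eq:eX}, Jensen's inequality and Lemma \ref{lem:ring}. Summing over $i$ gives the claim.
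\end{proof}

Suppose that the four regions of two tripartitions are at Hausdorff distance at most $r$ from each other. Then the standard rough colouring of the first is close to the second, and rough for it on every block. Using Proposition \ref{prop:rough} along a chain of $O(L)$ tripartitions, we conclude that
\begin{equation}\label{eq:slide}
j\big(\cP(x,\theta,L),r\big)-j\big(\cP(x',\theta',L'),r\big)\quad\text{is negligible}
\end{equation}
whenever $|x-x'|\leq10L$, $L\leq L'\leq2L$, and $r$ satisfies \eqref{eq:r} for both $L$ and $L'$.

\section{Straight tripartitions and universality}\label{sec:straight}

The main step of this section is the comparison of a straight tripartition with a rough one.

\begin{proposition}\label{prop:straight}
If $(x,\theta)$ is uniformly distributed in $\D(x_0,L)\times[0,2\pi)$, then
\[
\E\,\big|J\big(\cP(x,\theta,L)\big)-j\big(\cP(x_0,0,L),r\big)\big|\lesssim r^9L^{-1/2}.
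\]
\end{proposition}

We prepare its proof with two lemmas.

\subsection{Cancellation along the edges}

The first lemma says that, up to a contribution of the corners, the modular vector of two colours is a combination of modular vectors of monochromatic sets.

\begin{lemma}\label{lem:corner}
Consider a colouring in which each site has a colour that $\cP$ takes within distance $5r$ of it. If $Y$ is the union of two colours, there are sets $W_1,W_2,W_3$, each contained in one of these two colours, such that
\[
\norm{k_Y-k_{W_1}-k_{W_2}+k_{W_3}}\lesssim r^2.
\]
\end{lemma}

\begin{proof}
Write $Y=FF'$ with $F\neq D$, and mark the corresponding regions of $\cP$ with a bar. Choose a convex lens $\bar b$ in the sector $\bar F$, along its common edge with $\bar F'$. If $\bar F'$ is a sector, $\bar b$ is the isosceles triangle based on that edge with base angles $\pi/12$. If $F'=D$, it is the circular segment between the arc of $\bar F$ and its chord. Set $b=F\cap\bar b^{+5r}$. By \eqref{eq:basic},
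\begin{equation}\label{eq:corner}
k_Y-k_{F'}-k_{F\sm b}+k_b=e(b:Y^c)-e(F':F\sm b).
\end{equation}

The four sets on the right lie within distance $5r$ of $\bar b$, $\bar Y^c$, $\bar F'$ and $\bar F\sm\bar b$, respectively. In each of the pairs $(\bar b,\bar Y^c)$ and $(\bar F',\bar F\sm\bar b)$, the two members touch only at the endpoints of the common edge, and are separated there by positive angles. Moreover, each pair has a bounded convex member: in the second pair it is $\bar F'$ if this is a sector, and the triangle $\bar F\sm\bar b$ otherwise.

Let $G$ be the $5r$-neighbourhood of the convex member. One of the two sets of the corresponding term in \eqref{eq:corner} lies in $G$, and the other has $\lesssim r^2$ sites in $G^{+r}$. Removing these sites changes the term by $\lesssim r^2$, by \eqref{eq:use}. What remains is negligible, by \eqref{eq:A0} and \eqref{eq:use}.
\end{proof}

\subsection{Averaging over the orientation}

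The second lemma exploits the monotonicity of a conditional entropy in the opening angle of a wedge. It is a quantitative, entropic counterpart of the argument for cones in \cite{LLN}.

\begin{lemma}\label{lem:angle}
Fix $\kappa\in(0,1/100]$. Let $H$ be a half-plane or a disc of radius $L$, let $q\in\partial H$, and let $H_\theta$ be the rotation of $H$ by $\theta$ around $q$. For $Z=\D(q,w)$ and $N=\D(q,\kappa L)$, with $r\leq w\leq L^{1/2}$,
\[
\int_0^{2\pi}\delta_{H_\theta}(Z,N)\,\dd\theta\lesssim_\kappa\frac{rw^2}{L}.
\]
\end{lemma}

\begin{proof}
Set $\rho=\kappa L$. Choose polar coordinates $(s,\varphi)$ around $q$, and Cartesian ones $y=(s\cos\varphi,s\sin\varphi)$, such that within $N$
\[
H_\theta=\{\theta+\beta(s)\leq\varphi\leq\theta+\pi-\beta(s)\},\qquad\beta(s)=0\ \text{ or }\ \beta(s)=\arcsin(s/2L).
\]
Since the estimate will not depend on the initial orientation of $H$, it suffices to integrate over $0\leq\theta\leq1/10$.

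Let $M=H_\theta\cap N\sm Z$ and $M'=N\sm(H_\theta\cup Z)$. With $h=20r/\rho$, consider the sliver
\[
E_1=\{\rho/4\leq s\leq\rho,\ \theta+\beta(s)-h\leq\varphi<\theta+\beta(s)\}
\]
and the analogous sliver $E_2\subset M'$ along the other half of $\partial H_\theta$. Mark $\D(q,\rho/2)$ by two arcs whose endpoints lie on the middle lines of the slivers. The $r$-neighbourhood of one arc lies in $ME_1E_2$, and that of the other in $M'$. By Proposition \ref{prop:overlap}, $S(Z|ME_1E_2)+S(Z|M')\leq\eps_L$ with $\eps_L$ negligible. Therefore
\begin{equation}\label{eq:two}
\delta_{H_\theta}(Z,N)\leq I(Z:E_2|M)+I(Z:E_1|ME_2)+\eps_L.
\end{equation}

We estimate the second term; the first is handled by the mirror image of the argument. The convex set $G=N\cap\{y_1\leq w\}$ contains $Z$ and $E_2$, and is disjoint from $E_1$. On $N\sm G$ we take $|\varphi|<\pi/2$, and define
\[
V_\theta:=\{y\in N\sm G:\varphi\geq\theta+\beta(s)\},\qquad\phi(\theta):=S(G|V_\theta).
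\]
The sets $V_\theta$ decrease with $\theta$, so $\phi$ is non-decreasing. Since $M\sm G=V_\theta$ and $E_1\subset V_{\theta-h}\sm V_\theta$, inequality \eqref{eq:mono} gives
\[
I(Z:E_1|ME_2)\leq I(G:V_{\theta-h}\sm V_\theta\,|\,V_\theta)=\phi(\theta)-\phi(\theta-h).
\]
The integral of the right-hand side over $[0,1/10]$ is at most $h\big(\phi(1/10)-\phi(-1/10)\big)$.

It remains to bound this difference by $O(w^2)$. With $V'=G^{+r}\sm(G\cup V_{-1/10})$, the positivity in \eqref{eq:Delta} yields
\[
\phi(1/10)-\phi(-1/10)\leq S(G|V_{1/10})+S(G|V').
\]
Mark $G$ by letting $\gamma$ be the upper half of its straight side and $\gamma'$ the rest of its boundary. Apart from $\lesssim w^2$ sites near $q$ and near the two corners of $G$, the set $\gamma^{+r}\sm G$ lies in $V_{1/10}$, and $\gamma'^{+r}\sm G$ lies in $V'$. Adding the missing sites changes the conditional entropies by $\lesssim w^2$, by \eqref{eq:ssa}. Proposition \ref{prop:overlap}, with $Z=G$, then gives the required bound.
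\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:straight}]
We take $k=0$, so that $\ell\lesssim r^2$. For a given placement $\cP$, let $\chi$ be the standard rough colouring on the rings and $\cP$ elsewhere. By Proposition \ref{prop:rough} and \eqref{eq:slide}, $\E J(\chi)$ differs from $j(\cP(x_0,0,L),r)$ by a negligible amount.

By (b), the colourings $\chi$ and $\cP$ differ only in discs $\D(q,w)$, where $w$ is a constant multiple of $\ell$ and $q$ runs through the finitely many crossing points in (c). There is an absolute $\kappa\in(0,1/100]$ such that the discs $\D(q,\kappa L)$ are disjoint and each meets only one edge. We pass from $\chi$ to $\cP$ by restoring the colours of $\cP$ in one disc $Z=\D(q,w)$ at a time. All intermediate colourings satisfy the hypothesis of Lemma \ref{lem:corner}.

Apply Lemma \ref{lem:move}, with $N=\D(q,\kappa L)$, before and after one such step. On $N\sm Z$ the colours are those of $\cP$. Thus either $X\cap N$ is empty and $e_X=0$, or $\delta_X(Z,N)$ is the defect $\delta(q,\theta)$ of Lemma \ref{lem:angle} for the edge through $q$. The same holds for $Y$. By \eqref{eq:eX},
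\[
\norm{e_X}+\norm{e_Y}\lesssim w\,\delta(q,\theta)^{1/2}+\ee^{-r}.
\]
Now decompose $k_Y$ by Lemma \ref{lem:corner}. Each $W_i$ is contained in $F=X\cap Y$ or is disjoint from $X$, so $\{e_X,k_{W_i}\}=0$. Consequently
\[
|\{e_X,k_Y\}|\lesssim r^2\norm{e_X}.
\]
In the same way, and since $\norm{k_{X\sm Z}-k_X}\lesssim w^2$, we have $|\{k_{X\sm Z},e_Y\}|\lesssim w^2\norm{e_Y}$. Each step therefore changes $J$ by $\lesssim w^3\delta(q,\theta)^{1/2}$, up to a negligible error, for every realisation of $\chi$.

Finally, the map $(x,\theta)\mapsto(q,\theta)$ preserves Lebesgue measure and takes values in $\D(x_0,2L)\times[0,2\pi)$. By Lemma \ref{lem:angle}, the average of $\delta(q,\theta)$ over the placement is $\lesssim rw^2/L$. Jensen's inequality bounds the total error by a constant times $w^4r^{1/2}L^{-1/2}\lesssim r^9L^{-1/2}$.
\end{proof}

\subsection{Convergence and phase invariance}\label{sec:conv}

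\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The integer $r_n=\lceil2^{(n+1)\eta}\rceil$ satisfies \eqref{eq:r} for all $L\in[2^{n-1},2^{n+1}]$. Set $j_n(x)=j(\cP(x,0,2^n),r_n)$. By \eqref{eq:slide}, the difference between $j_n(x)$ and $j(\cP(x,0,2^{n+1}),r_n)$ is negligible. We then apply Proposition \ref{prop:straight} at $L=2^{n+1}$, once with $r_n$ and once with $r_{n+1}$, and obtain
\[
|j_n(x)-j_{n+1}(x)|\lesssim2^{-n(1/2-9\eta)}.
\]
For $\eta<1/18$ the sequence $j_n(x)$ converges, at a rate independent of $x$. By \eqref{eq:slide} the limit does not depend on $x$, and we denote it by $\pi c(\omega)/3$. Using \eqref{eq:slide} and Proposition \ref{prop:straight} once more, we find that
\begin{equation}\label{eq:jlimit}
\Big|j\big(\cP(x,\theta,L),r\big)-\frac\pi3c(\omega)\Big|\lesssim L^{-1/2+9\eta}
\end{equation}
for every placement and every $r$ as in \eqref{eq:r}. Together with Proposition \ref{prop:straight}, this proves the claim for $\eps=9\eta$. It also shows that $\pi c(\omega)/3$ is the limit of the average of $J$, so that it does not depend on $\eta$.
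\end{proof}

Phase invariance now follows by moving a rough tripartition across a domain wall, as in \cite{KSKA2,Ya}. No assumption on the wall is needed.

\begin{proposition}\label{prop:phase}
If $\omega$ is regular and $\beta$ is an LGA, then $\omega\circ\beta$ is regular and $c(\omega\circ\beta)=c(\omega)$. On invertible states, $c$ is additive under stacking.
\end{proposition}

\begin{proof}
Regularity is clear from Definition \ref{def:regular}. The states $\omega_L=\omega\circ\beta_{\D(0,4L)}$ are regular as well, and Proposition \ref{prop:overlap} holds for them with data independent of $L$. Hence \eqref{eq:slide} applies to $\omega_L$, uniformly in $L$.

For $|x|=8L$, the quantity $j(\cP(x,0,L),r)$ is the same for $\omega_L$ and for $\omega$. On $\D(0,2L)$, the density matrices of $\omega_L$ and $\omega\circ\beta$ are at negligible trace distance by \eqref{eq:LR}. By the Powers--St\o rmer inequality, they have purifications at negligible distance. Lemma \ref{lem:fd}(iii), with $\tau=L^3$, shows that $j(\cP(0,0,L),r)$ differs by a negligible amount for these two states. The equality $c(\omega\circ\beta)=c(\omega)$ follows from \eqref{eq:slide} and \eqref{eq:jlimit}.

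For the last claim, a stack of invertible states is invertible, and $J$ is additive under tensor products.
\end{proof}

\subsection{Instability of spurious values}\label{sec:instab}

The idea is to produce a rough boundary coherently, with a small amplitude.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Take $k=2n+2$, take $\eta\leq\eps/9$ sufficiently small, and define $\vartheta\in(0,\pi/2)$ by $\sin^2\vartheta=r^{-k}$. For a block $q$, let $\mathcal L(q)$ be the list of the colours that $\cP$ takes within distance $2r$ of $q$. We only act on blocks with $|\mathcal L(q)|\geq2$.

For each $F\in\mathcal L(q)$, choose a block $q_F$ at distance $\lesssim r$ from $q$ on which $\cP$ is identically $F$. On $q_F$ we place a copy of the degrees of freedom of $q$, in a pure product state, and a flag with basis $0,A,B,C,D$, in the state $0$. This requires a bounded number of ancillas per site. Let $\mathsf S_{q,F}$ be the even unitary that exchanges $q$ with its copy on $q_F$, and set
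\[
\mathsf W_q:=|\mathcal L(q)|^{-1/2}\sum_{F\in\mathcal L(q)}\mathsf S_{q,F}\otimes|F\cdots F\rangle\langle0\cdots0|,
\]
where the last factor acts on all the flags of $q$. This is a partial isometry with orthogonal initial and final spaces. The terms $\ii\vartheta(\mathsf W_q-\mathsf W_q^*)$ commute with each other, and define an interaction with
\[
\norm{\Phi}_n\lesssim\vartheta r^n\lesssim r^{-1}\leq L^{-\eta}.
\]

Including the copies in $\psi$, the evolved vector is
\[
\psi^\Phi=\sum_\xi p(\xi)^{1/2}\,\mathsf S_\xi\psi\otimes|\xi\rangle.
\]
Here $\xi=(\xi_q)$ has independent components, $\xi_q$ equals $0$ with probability $\cos^2\vartheta$ and is otherwise uniform on $\mathcal L(q)$, and $\mathsf S_\xi$ is the corresponding product of exchanges. Let $\chi(\xi)$ be the colouring that agrees with $\cP$ on the blocks with $\xi_q=0$, and has colour $\xi_q$ on the others. It is close to $\cP$ and rough everywhere.

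Let $X$ be the region $AB$ or $BC$ of $\cP$, and $X(\xi)$ the corresponding region of $\chi(\xi)$. If $\mathcal L(q)$ lies on one side of the bipartition $X|X^c$, the gate of $q$ acts on that side only, and $X(\xi)$ does not depend on $\xi_q$. Let $\xi^X$ collect the remaining components. These are recorded on both sides, so the Schmidt decomposition of $\psi^\Phi$ is an orthogonal sum over $\xi^X$. Therefore
\[
k_X(\psi^\Phi)=\sum_\xi p(\xi)^{1/2}\,\mathsf S_\xi\big(k_{X(\xi)}-\log p(\xi^X)\,\psi\big)\otimes|\xi\rangle.
\]
Since $\langle\psi,k_W\rangle$ is real for every $W$, it follows that $J_{\omega^\Phi}(\cP)=\E J_\omega(\chi(\xi))$. Proposition \ref{prop:rough} and \eqref{eq:jlimit} give the claim, with $\sigma=\eta$.
\end{proof}

\section{Quasi-free states}\label{sec:free}

It remains to evaluate $c$ on one representative of each free-fermion phase. Consider Majorana operators with $a_ja_k+a_ka_j=\delta_{jk}$, and the pure quasi-free state with $\omega_P(a_ka_j)=P_{jk}$. Here $P$ is a projection with $\overline P=1-P$ whose kernel decays exponentially. We identify regions with the corresponding one-particle projections, and write $P_X=XPX$, as an operator on the range of $X$. The Chern number is
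\[
\nu=\lim_{L\to\infty}12\pi\ii\,\Tr(PAPBPC-PCPBPA),
\]
which does not depend on the centre and on the orientation \cite[Appendix C]{Ki}. For a charge-conserving insulator, $\nu$ is twice the usual Chern number.

\begin{proposition}\label{prop:free}
The state $\omega_P$ is invertible, and $c(\omega_P)=\nu/2$.
\end{proposition}

We shall use the following identity of Fan, Zhang and Gu \cite[Section 3]{FZG}: for integers $m,n\geq0$,
\begin{equation}\label{eq:FZG}
\lim_{L\to\infty}2\pi\ii\,\Tr\big(P[P_{AB}^m,P_{BC}^n]\big)=\nu\Big(\frac1{m+n+1}-\frac{m!\,n!}{(m+n+1)!}\Big).
\end{equation}
The convergence is uniform in the placement. Indeed, when the trace is expanded, only products that contain all three of $A,B,C$ contribute, and these are exponentially localised at the centre. In \cite{FZG} the logarithm is reached from \eqref{eq:FZG} by differentiating in $m$ and $n$. We justify the passage to the logarithm by a uniform estimate, based on the cancellation \eqref{eq:corner}.

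\begin{proof}
Invertibility is standard. With $\Sigma=2P-1$, the state $\omega_P\otimes\omega_{1-P}$ corresponds to $\Sigma\otimes\sigma_z$. The quadratic interaction with one-particle Hamiltonian $\Sigma\otimes\sigma_x$ rotates it into $\pm1\otimes\sigma_y$, which describes a pure product state.

Call a function on $[0,1]$ \emph{odd} if $g(1-t)=-g(t)$. Let $g_*(t)=\log\frac{1-t}{t}$, with $g_*(0)=g_*(1)=0$. On the support of $\rho_X$, the operator $K_X$ equals $\frac12\sum_{j,k}g_*(P_X)_{jk}a_ja_k$ up to a constant \cite{Pe,FZG}. Thus $J=J(g_*,g_*)$, where for odd $g,g'$ we define
\begin{gather*}
J(g,g'):=\frac\ii2\Tr\big(P[g(P_{AB}),g'(P_{BC})]\big)=-\im\Tr\big((T_{AB}^g)^*\,T_{BC}^{g'}\big),\\
T_X^g:=(1-P)g(P_X)P=(1-P)XP\,g(PXP).
\end{gather*}
The second expression for $T_X^g$ shows that $T^g_{X^c}=T^g_X$. Moreover, $\im\Tr((T_X^g)^*T_Y^{g'})=0$ for finite sets $X,Y$ that are disjoint or nested, by cyclicity of the trace. These are the analogues of \eqref{eq:basic}.

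Let $b\subset A$ and $b'\subset C$ be the triangular lenses of Lemma \ref{lem:corner}, along the edges shared with $B$, and set
\[
u^g=T^g_{AB}-T^g_B-T^g_{A\sm b}+T^g_b,\qquad v^g=T^g_{BC}-T^g_B-T^g_{C\sm b'}+T^g_{b'}.
\]
Among the sets occurring in $u^g$ and in $v^{g'}$, every pair except $(AB,BC)$ is disjoint or nested. Hence
\begin{equation}\label{eq:uv}
J(g,g')=-\im\Tr\big((u^g)^*v^{g'}\big).
\end{equation}

As in \eqref{eq:corner}, each of $u^g$ and $v^g$ is a difference of two terms $T^g_U+T^g_V-T^g_{UV}$. Here $U$ is finite, and $U,V$ touch only at two points, where they are separated by positive angles. Let $U_R$ be obtained from $U$ by removing the sites at distance less than $R$ from these points. The decay of $P$ gives $\norm{U_RPV}_{\rm HS}\lesssim\ee^{-\mu R}$ for some $\mu>0$ and all $R\geq0$, uniformly in $L$ and in the placement. Recall that $\norm{g(H)-g(H')}_{\rm HS}\leq\Lip(g)\norm{H-H'}_{\rm HS}$ for self-adjoint $H,H'$ \cite{BS}. Comparing $P_{U_RV}$ with $P_{U_R}\oplus P_V$, we get
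\begin{equation}\label{eq:lip}
\norm{T^g_{U_R}+T^g_V-T^g_{U_RV}}_{\rm HS}\lesssim\Lip(g)\,\ee^{-\mu R}.
\end{equation}
In particular, taking $R=0$, we have $|J(g,g')|\lesssim\Lip(g)\Lip(g')$.

The bracket in \eqref{eq:FZG} equals $\int_0^1t^m(t^n-(1-t)^n)\,\dd t$. Therefore
\begin{equation}\label{eq:limit}
\lim_{L\to\infty}J(g,g')=\frac{\nu}{2\pi}\int_0^1g(t)g'(t)\,\dd t
\end{equation}
for odd polynomials $g,g'$, and by approximation for all odd functions of class $C^1$.

Now write $g_*=\int_0^\infty g_s\,\dd s$ on $(0,1)$, where
\[
g_s(t)=\frac1{t+s}-\frac1{1-t+s}.
\]
Since $(1-P)XP$ vanishes on the eigenvectors of $PXP$ with eigenvalue $0$ or $1$, we have $J=\iint J(g_s,g_{s'})\,\dd s\,\dd s'$. From $\Lip(g_s)\leq2s^{-2}$ we obtain $\norm{u^{g_s}}_{\rm HS}\lesssim s^{-2}$.

For $s\leq1$ we improve this bound. For every $X$,
\[
\norm{T_X^{g_s}}\leq\sup_{0\leq t\leq1}\sqrt{t(1-t)}\,|g_s(t)|\leq s^{-1/2}.
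\]
By the resolvent identity, replacing $U$ with $U_R$ changes $T_U^{g_s}$ and $T_{UV}^{g_s}$ by operators of rank $\lesssim(1+R)^2$. Their Hilbert--Schmidt norm is thus $\lesssim(1+R)s^{-1/2}$. Choosing $R=2\mu^{-1}\log(1/s)$ in \eqref{eq:lip}, we conclude that
\[
\norm{u^{g_s}}_{\rm HS}\lesssim s^{-1/2}\big(1+\log(1/s)\big).
\]
The same bounds hold for $v^{g_s}$. They are integrable in $s$, and uniform in $L$ and in the placement. By \eqref{eq:uv}, \eqref{eq:limit} and dominated convergence, along any sequence of placements with $L\to\infty$,
\[
J\longrightarrow\frac{\nu}{2\pi}\int_0^1\log^2\frac{1-t}{t}\,\dd t=\frac{\pi\nu}{6}.
\]
Comparison with Theorem \ref{thm:main}(i) gives $c(\omega_P)=\nu/2$.
\end{proof}

Propositions \ref{prop:phase} and \ref{prop:free} together prove Theorem \ref{thm:main}(ii).

\appendix

\section{Proof of Lemma \ref{lem:fd}}\label{app}

A Jordan--Wigner transformation in the order $Z,M,O$ identifies the even operators on $Z$, $M$, $ZM$, $MO$ and $ZMO$ with their spin counterparts. It therefore suffices to treat ordinary tensor products.

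We begin with (iii). Regard $\psi$ as a matrix $\Psi$ from the Hilbert space of $Z^c$ to that of $Z$. Then $k_Z=-\log(\Psi\Psi^*)\Psi$ is the off-diagonal block of $h\big(\begin{smallmatrix}0&\Psi\\ \Psi^*&0\end{smallmatrix}\big)$, where $h(s)=-s\log s^2$. The function $h_\tau(s)=s\min\{-\log s^2,\tau\}$ has Lipschitz constant at most $\tau+2$ on $[-1,1]$, and $|h-h_\tau|\leq\ee^{-\tau/2}$. Since $\Psi$ has rank at most $d_Z$, the claim follows from the Hilbert--Schmidt estimate for Lipschitz functions \cite{BS}.

For (i) and (ii), we may assume by (iii) that $\rho=\rho_{ZMO}$ is faithful. We use the resolvent method of Petz \cite{Pz}, in the form given in \cite{CV}. On the spaces of Hilbert--Schmidt operators of $ZMO$ and of $ZM$, define
\[
\Omega_1=\rho^{1/2},\quad\mathsf D_1Q=\rho_{MO}\,Q\,\rho^{-1},\qquad\Omega_2=\rho_{ZM}^{1/2},\quad\mathsf D_2Q=\rho_M\,Q\,\rho_{ZM}^{-1}.
\]
The isometry $V(Q\Omega_2)=Q\Omega_1$ satisfies $V^*\mathsf D_1V=\mathsf D_2$. Identifying $\psi$ with $\Omega_1$, we have
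\[
(\log\mathsf D_1)\Omega_1=k_{ZMO}-k_{MO},\qquad V(\log\mathsf D_2)\Omega_2=k_{ZM}-k_M.
\]
Clearly $\langle\Omega_i,\mathsf D_i\Omega_i\rangle=d_Z$. The standard inequality $\rho\leq d_Z\,1_Z\otimes\rho_{MO}$, and its analogue for $ZM$, give $\langle\Omega_i,\mathsf D_i^{-1}\Omega_i\rangle\leq d_Z$. Part (i) now follows from
\[
|\log x|\leq\log d_Z+(x/d_Z)^{1/2}+(xd_Z)^{-1/2}.
\]

To prove (ii), write
\[
e(Z:O|M)=\int_0^\infty w_t\,\dd t,\qquad w_t:=(\mathsf D_1+t)^{-1}\Omega_1-V(\mathsf D_2+t)^{-1}\Omega_2.
\]
Since $V^*(\mathsf D_1+t)w_t=0$, we have
\[
\langle\Omega_1,w_t\rangle=\langle w_t,(\mathsf D_1+t)w_t\rangle\geq t\norm{w_t}^2.
\]
The left-hand side integrates to $I(Z:O|M)$. By the Cauchy--Schwarz inequality,
\[
\int_{1/T}^T\norm{w_t}\,\dd t\leq\big(2I(Z:O|M)\log T\big)^{1/2}.
\]
For the remaining ranges of $t$ we use, with $x>0$,
\begin{gather*}
\int_0^{1/T}\frac{\dd t}{x+t}=\log\Big(1+\frac1{Tx}\Big)\leq(Tx)^{-1/2},\\
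\int_T^\infty\Big(\frac1t-\frac1{x+t}\Big)\dd t=\log\Big(1+\frac xT\Big)\leq\Big(\frac xT\Big)^{1/2}.
\end{gather*}
The terms $1/t$ cancel in $w_t$, because $V\Omega_2=\Omega_1$. By the bounds on $\langle\Omega_i,\mathsf D_i^{\pm1}\Omega_i\rangle$, each of the two ranges contributes a vector of norm at most $2(d_Z/T)^{1/2}$. This proves (ii). \qed

\end{document}
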